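\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\maj}{\prec_{\mathrm u}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Uniform majorization for arbitrary elements of C*-algebras}
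\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a dimension-free approximate Carath\'eodory theorem for unitary orbits in the operator norm. If a $k$-tuple of matrices lies in the convex hull of the joint unitary orbit of a $k$-tuple of contractions, then it is within $\epsilon$ of an average of $(k/\epsilon)^{O(1)}$ points of that orbit. No selfadjointness, normality or commutativity is assumed. The same holds in every unital C*-algebra of finite nuclear dimension. It follows that a bistochastic quantum channel can be replaced, on finitely many observables, by a unital completely positive map whose Kraus rank does not depend on the dimension.
\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a unital C*-algebra with unitary group $\U(A)$, and let $a=(a_1,\dots,a_k)$ and $b=(b_1,\dots,b_k)$ be tuples in $A$. We say that $a$ is majorized by $b$, written $a\maj b$, if $a$ belongs to the norm closure of
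\[
\co\{(ub_1u^*,\dots,ub_ku^*)\mid u\in \U(A)\}.
\]
For a single selfadjoint element this relation is well understood. Ng, Robert and Skoufranis \cite{NRS} showed that in every C*-algebra it is decided by inequalities between traces. They also studied \emph{uniform majorization}, the property that the number of unitaries needed to come within $\epsilon$ of $a$ is bounded in terms of $\epsilon$ alone. This property holds for selfadjoint matrices (\cite[Theorem 6.1]{NS}). By \cite[Section 5]{NRS}, it holds for selfadjoint elements of C*-algebras with strict comparison by traces or with bounded nuclear dimension, and it fails in a certain simple nuclear C*-algebra. Related bounds, for averaging an element to the center, are obtained in \cite{ART}, and convex hulls of orbits of normal elements are described in \cite{HL}.

These results rest on the spectral theorem. For a non-normal element, or equivalently for a pair of selfadjoint elements, the convex hull is not determined by spectral data. Even for matrices, it can be strictly smaller than the set of images of $b$ under bistochastic channels (\cite{KS}). In $M_n(\C)$, random sampling and the matrix Chernoff inequality \cite{AW} show that $O(\epsilon^{-2}\log(2kn))$ unitaries suffice. To our knowledge, no bound independent of $n$ was known, even for $k=1$. We prove the following:

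\begin{theorem}\label{mainthm}
There is an absolute constant $c$ with the following property. Let $A$ be a unital C*-algebra of nuclear dimension at most $m$. Let $b\in A^k$ be a tuple of contractions and let $a\maj b$. If $0<\epsilon\leq \frac12$ and $N\geq ((m+1)k/\epsilon)^{c}$, then there are $u_1,\dots,u_N\in \U(A)$ such that
\[
\Big\|a_j-\frac1N\sum_{i=1}^N u_ib_ju_i^*\Big\|<\epsilon\quad\hbox{for }j=1,\dots,k.
\]
\end{theorem}

Matrix algebras are the case $m=0$, and they contain the main difficulty. By the recently completed Toms--Winter theorem (see \cite{EHSSTW, OAI, Thi}) together with \cite{CETWW}, the theorem applies with $m=1$ to all simple, separable, unital, nuclear C*-algebras with strict comparison. The example from \cite{NRS} shows that nuclearity alone is not enough. We do not treat non-nuclear algebras with strict comparison, and we make no attempt to optimize the exponent $c$, which is large.

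Theorem \ref{mainthm} is deduced from a discrepancy theorem, which says that independent random phases can be imitated in norm by a single family of unitaries. By a word of length $D$ we mean an expression
\[
w(V)=a_0V^{e_1}a_1V^{e_2}\cdots V^{e_D}a_D,
\]
where $a_0,\dots,a_D$ are contractions in $A$ and $e_1,\dots,e_D\in\{\pm1\}$.

\begin{theorem}\label{wordthm}
There is an absolute constant $c_0$ with the following property. Let $A$ be a unital C*-algebra of nuclear dimension at most $m$. For $j=1,\dots,k$ and $l=1,\dots,M$, let $w_{j,l}$ be a word of length at most $D\geq1$, whose length and exponents depend only on $j$. If $0<\epsilon\leq\frac12$ and $M\geq ((m+1)kD/\epsilon)^{c_0}$, then there are $V_1,\dots,V_M\in\U(A)$ such that
\[
\Big\|\frac1M\sum_{l=1}^M w_{j,l}(V_l)-\frac1M\sum_{l=1}^M\int_0^{2\pi}w_{j,l}(e^{i\theta})\,\frac{d\theta}{2\pi}\Big\|\leq\epsilon\quad\hbox{for }j=1,\dots,k.
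\]
\end{theorem}

For example, the $V_l$ can be chosen so that $\frac1M\sum_l a_lV_l$ is small while, on average over $l$, $V_l$ almost commutes with $a_l$. Scalars cannot achieve this independently of the dimension, as one sees by taking the $a_l$ to be the coordinate functions on $\{\pm1\}^M$.

The central step of the proof is a maximum principle for the operator norm (Proposition \ref{maxprinciple}). We minimize a regularized largest eigenvalue over $M$-tuples of unitary matrices. The regularizer involves a trace preserving map, and is designed so that every direction in which it is nearly flat gives an almost central selfadjoint matrix. These matrices can be used to perturb each of the $M$ unitaries separately. Hence there are $M$ times as many available perturbations as there are flat directions, and a dimension count gives the inequality that would hold if the unitaries were scalars.

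Counting dimensions in this way goes back to Beck and Fiala \cite{BF}. Square-root regularizers and second-order descent appear in \cite{ALO, PV}, and in the recent proofs of the Kadison--Singer and matrix Spencer theorems in \cite{EJ, Kat}. In those works the unknowns are scalars. Here they are matrices, and the perturbations are extracted from the Hessian of the potential.

We give three applications. Majorization of tuples in a product of C*-algebras of bounded nuclear dimension can be checked coordinatewise (Corollary \ref{products}). In a tracial ultraproduct of matrix algebras, the norm closed and weak* closed convex hulls of a joint unitary orbit coincide (Corollary \ref{ultra}). Finally, a bistochastic channel on $M_n(\C)$ agrees within $\epsilon$, on any $k$ given contractions, with a unital completely positive map of Kraus rank $(k/\epsilon)^{O(1)}$ (Corollary \ref{channels}). By contrast, approximating a channel on all inputs can require a Kraus rank of order $n$ (\cite{LW}).

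Section \ref{prelims} contains the inequalities for the regularizer. In Section \ref{matrixcase} we prove the maximum principle and use it to construct bounded selfadjoint matrices that imitate random signs up to second order. In Section \ref{phases} we transfer this to finite nuclear dimension and prove Theorem \ref{wordthm}. Section \ref{uniform} contains the proof of Theorem \ref{mainthm} and the applications.

\section{Preliminaries on trace preserving maps}\label{prelims}
We write $\E_l$ for the average over $l=1,\dots,M$. For a family $(x_l)$ in a C*-algebra we put $\|x_l\|_{\mathrm c}=\|\E_l\, x_l^*x_l\|^{1/2}$. We use without reference the Cauchy--Schwarz inequality
\[
\|\E_l\, x_l^*y_lz_l\|\leq \|x_l\|_{\mathrm c}\cdot\max_l\|y_l\|\cdot\|z_l\|_{\mathrm c}.
\]

In this section and the next, all Hilbert spaces are finite dimensional, $\langle x,y\rangle=\Tr(x^*y)$, and $\|x\|_2=\langle x,x\rangle^{1/2}$. An operator on $H$ is understood to act diagonally on $H^r$. If $\xi$ is positive and invertible, the equation $\xi x+x\xi=y$ has the unique solution $x=\int_0^\infty e^{-t\xi}ye^{-t\xi}\,dt$, which is positive when $y$ is.

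Fix operators $V_l\colon\cK\to H^r$, $l=1,\dots,M$, with $\sum_lV_l^*V_l=1$. Let $V_{l,1},\dots,V_{l,r}\colon \cK\to H$ be the components of $V_l$. Define a trace preserving map and its adjoint by
\[
\cT(x)=\bigoplus_{l=1}^M\sum_{i=1}^rV_{l,i}xV_{l,i}^*,\qquad \cT^*\Big(\bigoplus_l y_l\Big)=\sum_lV_l^*y_lV_l .
\]
We assume that $\cT(1)$ is invertible. The regularizer is the function
\[
R(\xi)=\Tr\big(\cT(\xi)\,\cT(\xi^2)^{1/2}\big),\qquad \xi\geq0 .
\]

Fix a positive invertible $\xi$ on $\cK$ and put $\zeta=\cT(\xi^2)^{1/2}$. Define positive operators $\Lambda$ and $\Theta$ by
\[
\xi\Lambda+\Lambda\xi=\cT^*(\zeta),\qquad \zeta\Theta+\Theta\zeta=\cT(\xi).
\]
To a selfadjoint $\delta$ on $\cK$ we associate $\delta'$, $Q$, $Z$ and $\hat\delta$, all linear in $\delta$, by
\[
\zeta\delta'+\delta'\zeta=\cT(\xi\delta+\delta\xi),\qquad \xi Q+Q\xi=2\delta,\qquad \zeta Z+Z\zeta=2\delta',\qquad \hat\delta=Q\xi .
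\]
The operators $\zeta,\Theta,\delta',Z$ are selfadjoint and block diagonal, with blocks $\zeta_l,\Theta_l,\delta'_l,Z_l$. Set
\[
e(\delta)=\Tr(\delta\Lambda\delta)+\Tr(\delta'\Theta\delta')-\langle\cT(\delta),\delta'\rangle .
\]
We have $\cT((\xi+t\delta)^2)^{1/2}=\zeta+t\delta'+t^2\delta''+O(t^3)$, where $\zeta\delta''+\delta''\zeta=\cT(\delta^2)-(\delta')^2$. Also, $\Tr(\cT(\xi)y)=\Tr(\Theta(\zeta y+y\zeta))$ for all $y$. Hence
\begin{equation}\label{expansion}
R(\xi+t\delta)=R(\xi)+\Tr\Big((\Lambda+\cT^*(\Theta))\big((\xi+t\delta)^2-\xi^2\big)\Big)-t^2e(\delta)+O(t^3).
\end{equation}

\begin{lemma}\label{basic}
The following are true:
\begin{enumerate}[(i)]
\item $\|\cT(x)\|_2^2\leq r\sum_l\|V_lxV_l^*\|_2^2\leq r\|x\|_2^2$, and $R(\xi)\leq \sqrt r\,\|\xi\|_2^2$.
\item $\|\zeta_l^{-1}V_{l,i}\xi\|\leq1$, $\|\Theta\|\leq r$, and $\|\zeta^{-1}\Theta\zeta\|\leq 2r$.
\item $\|Z_lV_l\xi\|_2=\|Z_l\zeta_l\|_2\leq2\|\delta_l'\|_2\leq4\|V_l\delta\|_2$, and $\|\delta\|_2\leq\|\hat\delta\|_2\leq2\|\delta\|_2$.
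\item If $\Gamma$ is selfadjoint and $\xi\Gamma+\Gamma\xi\geq0$, then $\|\Gamma^{1/2}\hat\delta\|_2$ and $\|\hat\delta\Gamma^{1/2}\|_2$ are at most $4\|\Gamma^{1/2}\delta\|_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The partial trace over $\C^r$ has norm $\sqrt r$ with respect to $\|\cdot\|_2$, and $\|\zeta\|_2=\|\xi\|_2$.

(ii) For $v=V_{l,i}$ we have $(v\xi v^*)^2\leq v\xi^2v^*\leq\zeta_l^2$. This gives the first inequality, and also $\cT(\xi)\leq r\zeta$. So $\Theta\leq r/2$. For the last inequality use $\zeta^{-1}\Theta\zeta=\zeta^{-1}\cT(\xi)-\Theta$.

(iii) Computing in eigenbases of $\zeta$ and $\xi$ gives $\|Z_l\zeta_l\|_2\leq2\|\delta'_l\|_2$ and $\|\hat\delta\|_2\leq2\|\delta\|_2$. Moreover $\hat\delta+\hat\delta^*=2\delta$, and $\|\delta_l'\|_2^2=\Re\langle V_l\delta,Z_lV_l\xi\rangle\leq 2\|V_l\delta\|_2\|\delta'_l\|_2$.

(iv) The integral formula for $\Gamma$ shows that $0\leq e^{-s\xi}\Gamma e^{-s\xi}\leq\Gamma$ for $s\geq0$. If $\xi v=\lambda v$, then $\hat\delta v=2\int_0^\infty\lambda e^{-s\lambda}e^{-s\xi}\delta v\,ds$. Thus $\|\Gamma^{1/2}\hat\delta\|_2\leq2\|\Gamma^{1/2}\delta\|_2$. Now use $\hat\delta^*=2\delta-\hat\delta$.
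\end{proof}

In the next two proofs, $V\colon\cK\to H^M\otimes\C^{Mr}$ denotes the Stinespring isometry with components $V_{l,i}$. Thus $\cT(x)$ is the partial trace of $VxV^*$, and $\cT^*(y)=V^*yV$. The first lemma is the monotonicity of the Wigner--Yanase metric (\cite{Pet, LR}), with the remainder term kept.

\begin{lemma}\label{deficit}
We have $\sum_l\|Z_lV_l\xi-V_l\hat\delta\|_2^2\leq4(\|\delta\|_2^2-\|\delta'\|_2^2)$. In particular, $\|\delta'\|_2\leq\|\delta\|_2$.
\end{lemma}
\begin{proof}
Put $\rho=\xi\delta+\delta\xi$. For $s>0$ define $Q_s$ and $Z_s$ by
\[
\xi^2Q_s+sQ_s\xi^2=\rho,\qquad \zeta^2Z_s+sZ_s\zeta^2=\cT(\rho).
\]
Expanding the squares gives
\[
\|\xi(Q_sV^*-V^*Z_s)\|_2^2+s\|(VQ_s-Z_sV)\xi\|_2^2=\langle Q_s,\rho\rangle-\langle Z_s,\cT(\rho)\rangle .
\]
The probability measure $d\nu=\frac2\pi\sqrt s\,(1+s)^{-2}ds$ satisfies $\int(x^2+sy^2)^{-1}d\nu(s)=(x+y)^{-2}$ for $x,y>0$. So $\int Q_s\,d\nu=Q/2$ and $\int Z_s\,d\nu=Z/2$. Drop the second square, integrate, and use convexity of the first. We get $\frac14\|\xi(QV^*-V^*Z)\|_2^2\leq\|\delta\|_2^2-\|\delta'\|_2^2$. Taking adjoints proves the lemma.
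\end{proof}

The second lemma is an infinitesimal recovery inequality. The map that appears in its proof is a Hilbert--Schmidt form of the rotated Petz map of \cite{JRSWW}.

\begin{lemma}\label{recovery}
We have $e(\delta)\geq0$ and $\|\delta\|_2\leq\|\delta'\|_2+(2\sqrt{Mr}\,e(\delta))^{1/2}$. Consequently,
\begin{equation}\label{tie}
\sum_l\|Z_lV_l\xi-V_l\hat\delta\|_2^2\leq 8\|\delta\|_2\big(2\sqrt{Mr}\,e(\delta)\big)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Use eigenbases of $\xi$ (indices $p,q$) and of $\zeta\otimes1$ (indices $k,l$). For $\tau\in\R$ let $\delta_\tau$ and $\delta'_\tau$ have entries $\delta_{pq}/(\xi_p+i\tau\xi_q)$ and $\delta'_{kl}/(\zeta_k+i\tau\zeta_l)$. Put
\[
X_\tau=\zeta^{1/2}(V\delta_\tau-\delta'_\tau V)\xi^{1/2}.
\]
For $x,y,x',y'>0$ we have
\begin{equation}\label{residue}
\int_\R\frac{1}{(x+i\tau y)(x'-i\tau y')}\,\frac{d\tau}{2\pi}=\frac1{xy'+x'y}.
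\end{equation}
Expand $\int\|X_\tau\|_2^2\,d\tau/2\pi$ and apply \eqref{residue}. The two square terms are $\Tr(\delta\Lambda\delta)$ and $\Tr(\delta'\Theta\delta')$. One cross term is
\[
\sum\overline{\delta_{pq}}\,\overline{V_{kp}}\,\delta'_{kl}V_{lq}\,\frac{\zeta_k\xi_q}{\zeta_k\xi_q+\zeta_l\xi_p}.
\]
Its complex conjugate is the same sum with numerator $\zeta_l\xi_p$, so the two add up to $\langle\cT(\delta),\delta'\rangle$. Hence $e(\delta)=\int\|X_\tau\|_2^2\,d\tau/2\pi\geq0$.

Let $Y_\tau=\delta_\tau-V^*\delta'_\tau V$. Since $V\xi^2V^*\leq Mr\,\zeta^2$, we have $V\xi V^*\leq\sqrt{Mr}\,\zeta$. Therefore
\[
\|\xi^{1/2}Y_\tau\xi^{1/2}\|_2^2=\|\xi^{1/2}V^*\zeta^{-1/2}X_\tau\|_2^2\leq\sqrt{Mr}\,\|X_\tau\|_2^2 .
\]
By \eqref{residue},
\[
2\xi_p\xi_q\int\frac{(Y_\tau)_{pq}}{\xi_p-i\tau\xi_q}\,\frac{d\tau}{2\pi}=\delta_{pq}-\tilde\delta_{pq},\quad\hbox{where }\ \tilde\delta_{pq}=\sum_{k,l}\overline{V_{kp}}\,\delta'_{kl}V_{lq}\frac{2\xi_p\xi_q}{\zeta_k\xi_q+\zeta_l\xi_p}.
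\]
The Cauchy--Schwarz inequality in $\tau$, applied to each entry, gives $\|\delta-\tilde\delta\|_2^2\leq2\sqrt{Mr}\,e(\delta)$.

It remains to show that $\|\tilde\delta\|_2\leq\|\delta'\|_2$. Since $2xy/(x+y)=\int_\R x^{1/2+it}y^{1/2-it}\,dt/\cosh\pi t$, the operator $\tilde\delta$ is an average of values of
\[
f(z)=\xi^z\,\cT^*(\zeta^{-z}\delta'\zeta^{z-1})\,\xi^{1-z}
\]
on the line $\Re z=\frac12$. The Schwarz inequality for $\cT^*$ gives $\|\cT^*(y)\xi\|_2\leq\|y\zeta\|_2$. So $\|f(z)\|_2\leq\|\delta'\|_2$ when $\Re z\in\{0,1\}$, and the three lines theorem finishes the proof of the inequality. Finally, \eqref{tie} follows from Lemma \ref{deficit}.
\end{proof}

By \eqref{expansion} and Lemma \ref{recovery}, $R(\xi)$ is a concave function of $\xi^2$.

\section{Matrix algebra case}\label{matrixcase}
Throughout this section $H=\C^n$. No constant depends on $n$. An \emph{affine expression of size $K$} is a sum
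\[
S(z)=\sum_{i=1}^Ka_if_i(z)b_i,
\]
where $a_i\colon H\to H^K$ and $b_i\colon H\to H$ are contractions, and each $f_i$ is a linear combination of $1,z,\bar z$ with coefficients of modulus at most $K$. For a unitary $U$ on $H$, we define $S(U)$ by functional calculus in the $f_i$. Differential operators on the circle $z=e^{i\theta}$ act on $S$ through the $f_i$. We write $\partial=d/d\theta$, fix $\sigma,\gamma\in[0,1]$, and put
\[
h=\sigma+\gamma(1-\cos\theta),\qquad \cL=h^2\partial^2-\sin\theta\,\partial .
\]
Given affine expressions $S_l,T_l$ and unitaries $U=(U_1,\dots,U_M)$, define
\[
C(U)=\Big(\E_l\,S_l(U_l),\ M^{-1/2}T_1(U_1),\ \dots,\ M^{-1/2}T_M(U_M)\Big)\colon H\to (H^K)^{M+1}.
\]
We define $\cL C$ in the same way from $\cL S_l$ and $\cL T_l$.

\begin{proposition}\label{maxprinciple}
There is an absolute constant $c_1$ with the following property. Let $K\geq2$ and $M\geq K^{c_1}$, and let $S_l,T_l$ be affine expressions of size $K$. Then there are unitaries $U_1,\dots,U_M$ and an operator $\varphi$ with range in $H$ and $\|\varphi\|_2=1$ such that, evaluating all expressions at $U$,
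\begin{enumerate}[(i)]
\item $\|C\|^2\leq\|C(1,\dots,1)\|^2+1/K$,
\item $\|C\varphi\|_2^2\geq\|C\|^2-1/K$,
\item $2\Re\langle C\varphi,(\cL C)\varphi\rangle+32\,\E_l\|(h\partial T_l)\varphi\|_2^2\geq-1/K$.
\end{enumerate}
\end{proposition}

We first construct the potential and prove two lemmas about it. The construction involves a parameter $g$, which will be a large fixed power of $K$. Until the end of the proof of the proposition, $x\lesssim y$ and $x=O(y)$ mean that $|x|\leq K^{a}y$. Similarly, $x\lesssim_gy$ and $x=O_g(y)$ mean that $|x|\leq(Kg)^ay$. In both cases $a$ is an absolute constant. We choose $g$ first and $c_1$ afterwards, so any quantity that is $O_g(M^{-1/48})$ may be assumed to be smaller than $1/g^2$. Put
\[
\kappa=M^{-1/3},\qquad \eta=M^{-11/12}.
\]

\subsection*{The potential}
Let $\cK_1=H\oplus(H^K)^{M+1}$. We write its vectors as $\psi=(\alpha,\beta)$, with $\beta=(\beta_0,\dots,\beta_M)$. Put $\Pi_l\psi=(M^{-1/2}\alpha,M^{-1/2}\beta_0,\beta_l)$, so that $\sum_l\Pi_l^*\Pi_l=1$. On $G=H^{4K}\oplus H^{4K}$ consider the selfadjoint unitary
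\[
W(U_l)=\begin{pmatrix}0&U_l^*\\U_l&0\end{pmatrix}.
\]
Each term $2\Re\langle\beta_i,aU_l^{\pm1}b\alpha\rangle$ has the form $2\Re\langle v',U_lv\rangle$, where $\{v,v'\}=\{b\alpha,a^*\beta_i\}$. Hence there are operators $y_l=y_l^*$ on $H^{2K+1}$ and $j_l\colon H^{2K+1}\to G$, independent of $U$ and of norm $O(1)$, such that
\begin{equation}\label{pencil}
2\Re\langle\beta,C(U)\alpha\rangle=\sum_l\langle\Pi_l\psi,y_l\Pi_l\psi\rangle+\langle J\psi,WJ\psi\rangle .
\end{equation}
Here $J_l=j_l\Pi_l$, $J=(J_l)_l\colon\cK_1\to G^M$, and $W=\bigoplus_lW_l$ with $W_l=W(U_l)$. By the same computation, $\langle J\psi,(\cL W)J\psi\rangle=2\Re\langle\beta,(\cL C)\alpha\rangle$, and the $\beta_l$-component of $J_l^*(h\partial W_l)J_l\psi$ is $M^{-1/2}(h\partial T_l)\alpha$.

Let $\cK=\cK_1\oplus G^M$, with vectors $(\psi,u)$. Define a selfadjoint operator $Y(U)$ on $\cK$ by the quadratic form
\[
Y(U)[\psi,u]=-\|\beta\|^2+\sum_l\langle\Pi_l\psi,y_l\Pi_l\psi\rangle+\langle u,Wu\rangle-g\|u-J\psi\|^2 .
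\]
By \eqref{pencil}, this equals $2\Re\langle\beta,C\alpha\rangle-\|\beta\|^2$ when $u=J\psi$. In general,
\begin{equation}\label{Ybound}
Y(U)[\psi,u]\leq2\Re\langle\beta,C\alpha\rangle-\|\beta\|^2+O(1/g)\|\psi\|^2-\tfrac g2\|u-J\psi\|^2 .
\end{equation}

Fix $K_1=O(1)$ with $K_1\geq 1$ and $K_1\geq\|j_l\|$ for all $l$. We apply Section \ref{prelims} to the operators
\[
V_l(\psi,u)=\big(u_l,\ K_1^{-1}J_l\psi,\ (1-K_1^{-2}j_l^*j_l)^{1/2}\Pi_l\psi\big)\in H^r,\qquad r=O(1).
\]
They do not depend on $U$. Let $G_l(\psi,u)=u_l$. Let $P_0$, $P$ and $P_l$ ($1\leq l\leq M$) be the projections onto the coordinates $\alpha$, $(\alpha,\beta_0)$ and $(\beta_l,u_l)$, respectively. Then $V_lP_{l'}=0$ for $1\leq l'\neq l$, and $\|V_lP\|\leq M^{-1/2}$.

With $\mu=\eta/\dim\cK$, define
\[
\Phi(U,\xi)=\Tr(\xi Y(U)\xi)+\kappa R(\xi)+\mu\Tr\xi,\qquad F(U)=\sup\{\Phi(U,\xi)\mid\xi\geq0,\ \Tr(P_0\xi^2)=1\}.
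\]
The last two terms of $\Phi$ are $O(\kappa)\|\xi\|_2^2$. So by \eqref{Ybound} the supremum is attained, and
\begin{equation}\label{Fbound}
F(U)\leq\|C(U)\|^2+O(1/g).
\end{equation}
As a function of $\rho=\xi^2$, $\Phi$ is strictly concave, so the maximizer is unique. It is also invertible. Indeed, moving a singular $\rho$ a distance $t$ towards an invertible one increases $\Tr\rho^{1/2}$ by a multiple of $\sqrt t$, while the other terms lose at most a multiple of $t$.

Let $\xi$ be the maximizer and $\lambda$ its Lagrange multiplier. By \eqref{expansion},
\begin{equation}\label{KKT}
\Gamma:=\lambda P_0-Y(U)=\Gamma_0+\kappa\cT^*(\Theta),\quad\hbox{where }\ \Gamma_0=\kappa\Lambda+\tfrac\mu2\xi^{-1}.
\end{equation}
The second-order term of the Lagrangian in a selfadjoint direction $x$ is $-\fh(x)$, where
\begin{equation}\label{hess}
\fh(x)=\kappa e(x)+\tfrac\mu2\Tr(x\xi^{-1}x)=\Tr(x\Gamma_0x)+\kappa\Tr(x'\Theta x')-\kappa\langle\cT(x),x'\rangle .
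\end{equation}
The form $\fh$ is positive definite. By the implicit function theorem, $F$ is smooth.

From now on, $U$ is a minimizer of $F$ on the compact group $\U(M_n(\C))^M$. Testing $\Gamma\geq0$ on vectors with $\beta=C\alpha$ and $u=J\psi$ gives $\|C\|^2\leq\lambda$. Pairing \eqref{KKT} with $\xi^2$ gives $\lambda=F(U)-\frac\mu2\Tr\xi$. Together with \eqref{Fbound}, this shows that
\begin{equation}\label{lambda}
\|C\|^2\leq\lambda\leq F(U)\leq F(1,\dots,1)\leq\|C(1,\dots,1)\|^2+O(1/g).
\end{equation}
In particular $\|\Gamma_0\|\leq\|\Gamma\|\lesssim_g1$. The definitions of $Y$ and $V_l$ show that
\begin{equation}\label{blocks}
P_l\Gamma_0P_{l'}=0\quad(1\leq l'\neq l),\qquad\|P\Gamma_0P_l\|\lesssim_gM^{-1/2}.
\end{equation}
Let $\Gamma_l$ be the compression of $\Gamma_0$ to the range of $P_l$. On this range $\alpha=0$, so \eqref{Ybound} gives
\begin{equation}\label{gap}
\Gamma_l[\psi,u]\geq\tfrac14\|\beta_l\|^2+\tfrac g4\|u_l-J_l\psi\|^2 .
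\end{equation}
Hence $\|\Gamma_l^{-1}\|\lesssim1$.

Let $\cN$ be the real span of the eigenvectors of $\fh$, relative to $\|\cdot\|_2$, with eigenvalue at most $\eta$. We have $\cN\neq0$, because $e(\xi)=0$ and so $\fh(\xi)\leq\eta\|\xi\|_2^2$. For an operator $y$ on $\cK$, define the Hilbertian seminorm
\[
\|y\|_*=\sup\{\Re\langle x,y\rangle\mid x=x^*,\ x\perp\cN,\ \fh(x)\leq1\}.
\]

\subsection*{Two estimates}

\begin{lemma}\label{leaf}
Let $1\leq l\leq M$.
\begin{enumerate}[(i)]
\item For selfadjoint $x$, $\|P_lx\|_2\lesssim_g\fh(x)^{1/2}+M^{-1/2}\|x\|_2$.
\item If the range of $y$ lies in the $l$-th copy of $G$, then $\|y\|_*^2\leq16\|(J_l^*y)_l\|_2^2+\frac{17}g\|y\|_2^2$. Here $(\cdot)_l$ denotes the $\beta_l$-component.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{hess} and Lemma \ref{deficit},
\begin{equation}\label{star}
\Tr(x\Gamma_0x)+\kappa\Tr(x'\Theta x')\leq\fh(x)+\kappa\|\cT(x)\|_2\|x\|_2 .
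\end{equation}
Lemma \ref{basic} (i) and $\|V_lP\|\leq M^{-1/2}$ give $\|\cT(x)\|_2^2\lesssim\sum_l\|P_lxP_l\|_2^2+M^{-1}\|x\|_2^2$. By \eqref{blocks}, $P_lx=\Gamma_l^{-1}(P_l\Gamma_0x-P_l\Gamma_0Px)$. Therefore
\[
\|\cT(x)\|_2^2\lesssim_g\|\Gamma_0x\|_2^2+M^{-1}\|x\|_2^2\lesssim_g\fh(x)+\kappa\|\cT(x)\|_2\|x\|_2+M^{-1}\|x\|_2^2,
\]
and so $\|\cT(x)\|_2\lesssim_g\fh(x)^{1/2}+\kappa\|x\|_2$. Substituting this into \eqref{star} yields $\kappa^2\|\Theta x'\|_2^2\lesssim_g\kappa\fh(x)+\kappa^3\|x\|_2^2$. Since $\kappa^3=1/M$, we conclude that
\begin{equation}\label{small}
\kappa\big(\|\cT(x)\|_2+\|\Theta x'\|_2\big)\lesssim_g\kappa^{1/2}\fh(x)^{1/2}+M^{-1/2}\|x\|_2 .
\end{equation}

Let $\mathcal D$ be the contraction $x\mapsto x'$. Let $\mathcal H$ be the operator with $\fh(x)=\langle x,\mathcal Hx\rangle$. Then
\[
2\mathcal Hx=\Gamma_0x+x\Gamma_0+\kappa E(x),\qquad E(x)=\mathcal D^*\big(\Theta x'+x'\Theta-\cT(x)\big)-\cT^*(x').
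\]
By Lemma \ref{basic} (iii), $\|P_l\cT^*(x')\|_2\lesssim\|x'_l\|_2\lesssim\|P_lx\|_2+M^{-1/2}\|x\|_2$. With \eqref{small}, this gives
\begin{equation}\label{Ebound}
\kappa\|P_lE(x)\|_2\lesssim_g\kappa^{1/2}\fh(x)^{1/2}+M^{-1/2}\|x\|_2+\kappa\|P_lx\|_2 .
\end{equation}

Now let $y=P_ly$, and let $w=P_lw$ solve $\Gamma_lw+w\Gamma_0=y$. Then $\|w\|_2\lesssim\|y\|_2$ and $\langle w,y\rangle\leq\langle y,\Gamma_l^{-1}y\rangle$. By \eqref{blocks}, $y=\Gamma_0w+w\Gamma_0-P\Gamma_0w$. Writing $w_0=(w+w^*)/2$, we get
\[
\Re\langle x,y\rangle=2\langle\mathcal Hx,w_0\rangle-\kappa\Re\langle P_lE(x),w\rangle-\Re\langle x,P\Gamma_0w\rangle .
\]
Moreover,
\[
\fh(w_0)\leq\tfrac12\big(\|\Gamma_0^{1/2}w\|_2^2+\|w\Gamma_0^{1/2}\|_2^2\big)+O(\kappa)\|w\|_2^2=\tfrac12\langle w,y\rangle+O(\kappa)\|w\|_2^2 .
\]
The Cauchy--Schwarz inequality for $\fh$, together with \eqref{blocks} and \eqref{Ebound}, now gives
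\begin{equation}\label{pairing}
\begin{aligned}
|\Re\langle x,y\rangle|\leq{}&\big(2\fh(x)\langle y,\Gamma_l^{-1}y\rangle\big)^{1/2}\\
&+O_g(1)\|y\|_2\big(\kappa^{1/2}\fh(x)^{1/2}+M^{-1/2}\|x\|_2+\kappa\|P_lx\|_2\big).
\end{aligned}
\end{equation}

Taking $y=P_lx$ in \eqref{pairing} proves (i). For (ii), note that $x\perp\cN$ and $\fh(x)\leq1$ imply $\|x\|_2\leq\eta^{-1/2}$. By (i), the second line of \eqref{pairing} is then $O_g(M^{-1/24})\|y\|_2$. Finally, \eqref{gap} gives $\langle y,\Gamma_l^{-1}y\rangle\leq4\|(J_l^*y)_l\|_2^2+\frac4g\|y\|_2^2$, and (ii) follows.
\end{proof}

The next lemma says that for $\delta\in\cN$ the operators $Z_l$ almost commute with $W_l$ on the vectors that matter. The regularizer does not involve $U$, so this has to be deduced from the stationarity equation \eqref{KKT}.

\begin{lemma}\label{central}
Let $\delta\in\cN$ with $\|\delta\|_2=1$. Then
\begin{enumerate}[(i)]
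\item $\|\Gamma\hat\delta\|_2^2\lesssim_g\kappa$,
\item $\sum_l\|Z_lG_l\xi-G_l\hat\delta\|_2^2+\sum_l\|Z_lW_lG_l\xi-W_lG_l\hat\delta\|_2^2\lesssim_gM^{-1/24}$,
\item $\|Z_lG_l\xi\|_2^2+\|Z_lW_lG_l\xi\|_2^2\lesssim_g\eta$ for every $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{star}, $\Tr(\delta\Gamma_0\delta)\lesssim\kappa$. Since $\xi\Gamma_0+\Gamma_0\xi=\kappa\cT^*(\zeta)+\mu\geq0$, Lemma \ref{basic} (iv) gives
\begin{equation}\label{neartop}
\|\Gamma_0^{1/2}\hat\delta\|_2^2+\|\hat\delta\Gamma_0^{1/2}\|_2^2\lesssim\kappa .
\end{equation}
This proves (i), because $\|\Gamma-\Gamma_0\|\lesssim\kappa$.

We have $e(\delta)\leq\eta/\kappa$ and $\sqrt M\eta/\kappa=M^{-1/12}$. So \eqref{tie} gives
\begin{equation}\label{tie2}
\sum_l\|Z_lV_l\xi-V_l\hat\delta\|_2^2\lesssim M^{-1/24}.
\end{equation}
Both $G_l$ and $K_1^{-1}J_l$ (extended by zero to $\cK$) are components of $V_l$. In particular, \eqref{tie2} bounds the first sum in (ii).

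For the second sum we compute $G_l\Gamma$ in two ways. The definition of $Y$ gives
\begin{equation}\label{row1}
W_lG_l=g(G_l-J_l)-G_l\Gamma .
\end{equation}
On the other hand, $G_l\cT^*(y)=y_lG_l$ for block diagonal $y$, and $\Lambda\xi=\cT^*(\zeta)-\xi\Lambda$. So \eqref{KKT} gives
\begin{equation}\label{row2}
G_l\Gamma\xi=\kappa\Theta_lG_l\xi+\kappa\zeta_lG_l+G_l\xi\Gamma',\quad\hbox{where }\ \Gamma'=\tfrac\mu2\xi^{-1}-\kappa\Lambda .
\end{equation}
Multiply \eqref{row2} on the left by $Z_l$. By Lemma \ref{basic} (ii), the first two terms on the right then have norm $O(\kappa)\|Z_l\zeta_l\|_2$, and we have $\sum_l\|Z_l\zeta_l\|_2^2\leq4$. In the third term we may replace $Z_lG_l\xi$ by $G_l\hat\delta$, by \eqref{tie2}. Since $\Gamma'$ is a difference of two positive operators below $\Gamma_0$, \eqref{neartop} gives $\|\hat\delta\Gamma'\|_2^2\lesssim_g\kappa$. Thus
\[
\sum_l\|Z_lG_l\Gamma\xi\|_2^2\lesssim_gM^{-1/24}.
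\]
Combining this with (i), \eqref{tie2} and \eqref{row1} proves (ii).

Formulas \eqref{row1} and \eqref{row2} also show that the left side of (iii) is $O_g(1)\|Z_l\zeta_l\|_2^2$. By Lemma \ref{basic} (iii) and Lemma \ref{leaf} (i), $\|Z_l\zeta_l\|_2^2\leq16\|V_l\delta\|_2^2\lesssim_g\eta+M^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maxprinciple}]
Part (i) is \eqref{lambda}. For $\delta\in\cN$ and $1\leq l\leq M$, define selfadjoint operators on $H$ by
\[
\Omega_l=(\sigma+\gamma)Z_l-\tfrac\gamma2(Z_lU_l+U_l^*Z_l),\qquad \Omega_l'=\tfrac i2(Z_l^2U_l-U_l^*Z_l^2).
\]
Write $G_l\xi=(v,v')$. The part of $\Phi$ that depends on $U_l$ is $2\Re\langle v',U_lv\rangle$. Let $\fq_l(\delta)$ be its second derivative along $U_le^{it\Omega_l}$ plus its first derivative along $U_le^{it\Omega_l'}$, at $t=0$. The added first derivative is zero, since $U$ is a critical point of $F$. Explicitly,
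\begin{equation}\label{ql}
\fq_l(\delta)=-2\Re\langle\Omega_lU_l^*v',\Omega_lv\rangle+\Re\langle Z_lv',Z_lv\rangle-\Re\langle Z_lU_l^*v',Z_lU_lv\rangle .
\end{equation}
Let $y_l(\delta)$ be the derivative of $Y\xi$ along $U_le^{it\Omega_l}$. Its range lies in the $l$-th copy of $G$, where it equals $(-i\Omega_lU_l^*v',\ iU_l\Omega_lv)$.

In these formulas $Z_l$ is applied only to $v$, $v'$, $U_lv$ and $U_l^*v'$, which are the components of $G_l\xi$ and $W_lG_l\xi$. So Lemma \ref{central} (iii) gives a number $b\lesssim_g\eta$ such that $|\fq_l(\delta)|\leq b\|\delta\|_2^2$ for all $l$ and $\delta\in\cN$.

\emph{The dimension count.} Let $d=\dim\cN$. Given $\delta_1,\dots,\delta_M\in\cN$, move each $U_l$ along $U_le^{it\Omega_l}$, with $\Omega_l$ built from $\delta_l$, and put $y=\sum_ly_l(\delta_l)$. Since $U$ minimizes $F$,
\[
0\leq\frac{d^2F}{dt^2}\Big|_{t=0}\leq\sum_l\fq_l(\delta_l)+2\sup_{x=x^*}\big(2\Re\langle x,y\rangle-\fh(x)\big).
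\]
If $\Re\langle x,y\rangle=0$ for all $x\in\cN$, the supremum equals $\|y\|_*^2$. Hence the quadratic form
\[
(\delta_1,\dots,\delta_M)\mapsto\sum_l\fq_l(\delta_l)+2\Big\|\sum_ly_l(\delta_l)\Big\|_*^2
\]
on $\cN^M$ is nonnegative on a subspace of codimension at most $d$. It therefore has at most $d$ negative eigenvalues, each at least $-b$, and its trace is at least $-bd$. Computing the trace with an orthonormal basis of $\cN$, we find a unit vector $\delta\in\cN$ such that
\begin{equation}\label{count}
\sum_l\big(\fq_l(\delta)+2\|y_l(\delta)\|_*^2\big)\geq-b .
\end{equation}

\emph{Evaluation at $\delta$.} Write $\hat\delta=(\psi,u)$ and $\psi=(\alpha,\beta)$; the components are now operators defined on $\cK$. Lemma \ref{central} (i) gives $\|\Gamma\hat\delta\|_2\leq1/g$. The $G^M$-component of this inequality says that $g(u-J\psi)=Wu+O(1/g)$, so $u=J\psi+O(1/g)$. Using this in the $\cK_1$-component, together with \eqref{pencil}, we get
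\begin{equation}\label{eigen}
\beta=C\alpha+O(1/g),\qquad\lambda\alpha=C^*\beta+O(1/g).
\end{equation}
Since $\|\hat\delta\|_2\geq1$, it follows that $1\lesssim\|\alpha\|_2$. Put $\varphi=\alpha/\|\alpha\|_2$. Then $\|C\varphi\|_2^2=\lambda+O(1/g)$, which proves (ii).

Write $u_l=(f,f')$. By Lemma \ref{central} (ii), we may replace $Z_lv$, $Z_lv'$, $Z_lU_lv$, $Z_lU_l^*v'$ by $f$, $f'$, $U_lf$, $U_l^*f'$. The squared errors add up, over all $l$, to $O_g(M^{-1/24})$. This replaces $\Omega_lv$ by $h(U_l)f$ and $\Omega_lU_l^*v'$ by $h(U_l)U_l^*f'$. Since $\cL z=-h^2z+\frac12(1-z^2)$, the right side of \eqref{ql} becomes $2\Re\langle f',(\cL z)(U_l)f\rangle$. Likewise, $y_l(\delta)$ becomes $(h\partial W_l)u_l$. Therefore
\begin{align*}
\sum_l\fq_l(\delta)&=\langle u,(\cL W)u\rangle+O(1/g)=2\Re\langle C\alpha,(\cL C)\alpha\rangle+O(1/g),\\
\sum_l\|(J_l^*y_l(\delta))_l\|_2^2&=\E_l\|(h\partial T_l)\alpha\|_2^2+O(1/g),
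\end{align*}
and $\sum_l\|y_l(\delta)\|_2^2\lesssim1$. Substitute these estimates and Lemma \ref{leaf} (ii) into \eqref{count}, and divide by $\|\alpha\|_2^2$. We obtain (iii) with $O(1/g)$ in place of $1/K$. Taking $g$ to be a large enough power of $K$ completes the proof.
\end{proof}

From here on, the constants in $O(\cdot)$ are absolute.

\begin{proposition}\label{increments}
There are absolute constants $L_0$ and $c_2\geq1$ with the following property. Let $L\geq L_0$, $k\leq L^{1/24}$ and $M\geq L^{c_2}$. For $j\leq k$ and $l\leq M$, let $(a_{j,l},b_{j,l},c_{j,l})$ be a triple of contractions in a finite dimensional C*-algebra. Then the algebra contains selfadjoint $X_1,\dots,X_M$ with $\|X_l\|\leq L$ such that, for every $j$,
\[
\|\E_l\,a_{j,l}X_lc_{j,l}\|\leq L^{-3/2},\qquad\|\E_l\,(a_{j,l}X_lb_{j,l}X_lc_{j,l}-a_{j,l}b_{j,l}c_{j,l})\|\leq L^{-1/8}.
\]
\end{proposition}
\begin{proof}
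We may assume that the algebra is $M_n(\C)$. We suppress the indices on $a,b,c$. Put $\sigma=1/L$, $\gamma=1/20$, $s=\sin\theta$ and $q=1-\cos\theta$, so that $h=\sigma+\gamma q$ and $s^2=2q-q^2$. For each $j$, give $S_l$ the two components
\[
\sigma^{-5/2}\,a\,s\,c,\qquad\sigma^{-2}\,a(2q-\sigma^2)bc,
\]
and give $T_l$ the four components
\[
\sigma^{-3/2}(sb-bs)c,\qquad\sigma^{-11/6}\,q\,w\quad(w=a^*,\ c,\ bc).
\]
Apply Proposition \ref{maxprinciple} with $K=\lceil L^3\rceil$. Since $\|C(1,\dots,1)\|^2\leq k$, part (i) gives $\|C\|^2\leq2k$. So, for $w=a^*,c,bc$,
\begin{equation}\label{moments}
\|q(U_l)w\|_{\mathrm c}\leq\nu:=\sqrt{2k}\,\sigma^{11/6},\qquad\|s(U_l)w\|_{\mathrm c}\leq\sqrt{2\nu}.
\end{equation}

We estimate the contribution of each component to part (iii). Direct differentiation gives
\[
\cL s=-s+s\cdot O(q+\sigma^2),\qquad\cL(2q-\sigma^2)=-2(2q-\sigma^2)+O(\sigma q+q^2),\qquad h\partial s=\sigma+O(q).
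\]
By \eqref{moments}, $\cL$ multiplies the first three types of components by $-1$, $-2$ and $-1$, up to errors of norms
\[
O\big(\sigma^{-5/2}\nu^{3/2}\big),\qquad O\big(\sigma^{-2}(\sigma\nu+\nu^2)\big),\qquad O\big(\sigma^{-3/2}\nu\big).
\]
All three are $O(k\sigma^{1/4})$. The same bound holds for $h\partial$ applied to a commutator component, because the constant $\sigma$ commutes with $b$.

For the remaining components, consider the function
\[
f=2q\,\cL q+32(h\partial q)^2=2q\big(h^2(1-q)-q(2-q)\big)+32h^2q(2-q).
\]
Where $q\leq1$ we have $f\leq-2q^2+66h^2q\leq-q^2+O(\sigma^4)$. Where $q\geq1$ we have $\gamma q\leq h\leq3\gamma$ and $32h^2\leq q$, so
\[
f\leq-2\gamma^2q^3(q-1)-q^2(2-q)\leq-2\gamma^2q^2 .
\]
Thus $f\leq-q^2/200+O(\sigma^4)$ everywhere. After multiplication by $\sigma^{-11/3}$, the error term here is $O(\sigma^{1/3})$.

Adding up the contributions, part (iii) yields
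\[
\tfrac1{200}\|C\varphi\|_2^2\leq O(k^{3/2}\sigma^{1/4})\|C\varphi\|_2+O(k^3\sigma^{1/2}+k\sigma^{1/3}).
\]
Since $k\leq\sigma^{-1/24}$, part (ii) now gives $\|C\|=O(\sigma^{7/48})$.

Put $X_l=s(U_l)/\sigma$. Then $\|X_l\|\leq L$ and $\|\E_l\,aX_lc\|\leq\sigma^{3/2}\|C\|$. Also,
\[
aX_lbX_lc-abc=\sigma^{-2}a(2q(U_l)-\sigma^2)bc-\sigma^{-2}a\,q(U_l)^2bc+aX_l(bX_l-X_lb)c .
\]
The averages of the three terms have norms at most $\|C\|$, $\sigma^{-2}\nu^2$ and $\sigma^{-1/2}\sqrt{2\nu}\,\|C\|$. Their sum is $O(\sigma^{7/48})$, which is at most $\sigma^{1/8}$ if $L_0$ is large.
\end{proof}

\section{Random phases in C*-algebras}\label{phases}
In this section and the next, $A$ is a unital C*-algebra of nuclear dimension at most $m$, and $d=m+1$. We use the following consequence of \cite[Proposition 3.2]{WZ10}. There are a directed set, the corresponding sequence algebra $A_\infty=\prod_\lambda A/\bigoplus_\lambda A$, and completely positive contractive order zero maps
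\[
A\stackrel{\psi_p}{\longrightarrow}N_p\stackrel{\phi_p}{\longrightarrow}A_\infty\qquad(p=0,\dots,m)
\]
such that $\sum_p\phi_p\psi_p$ is the canonical embedding. Here each $N_p$ has the form $\prod_\lambda F_\lambda/\bigoplus_\lambda F_\lambda$ with $F_\lambda$ finite dimensional.

By \cite{WZ09}, an order zero map $\psi$ on a unital C*-algebra has the form $\psi(1)\pi(\cdot)$, where $\pi$ is a homomorphism into the bidual of the target that commutes with $\psi(1)$. For $s>0$, the map $\psi^s=\psi(1)^s\pi(\cdot)$ is again completely positive and contractive, with values in the target.

\begin{lemma}\label{colors}
Let $L,k,M$ be as in Proposition \ref{increments}, and let $(a_{j,l},b_{j,l},c_{j,l})$ be triples of contractions in $A$. Let $\chi\colon\{1,\dots,M\}\to\{0,\dots,m\}$ be any function. Then $A$ contains positive contractions $h_0,\dots,h_m$ with $\|1-\sum_ph_p\|\leq1/L$, and selfadjoint $X_l$ with $\|X_l\|\leq L$, such that for every $j$
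\[
\|\E_l\,aX_lc\|\leq2dL^{-3/2},\qquad\|\E_l\,(aX_lbX_lc-h_{\chi(l)}abc)\|\leq2dL^{-1/8}.
\]
\end{lemma}
\begin{proof}
It suffices to find such elements in $A_\infty$, with $\sum_ph_p=1$ and without the factors $2$. Fix $p$ and write $\psi_p=e\pi(\cdot)$ and $\phi_p=g\pi'(\cdot)$, where $e=\psi_p(1)$ and $g=\phi_p(1)$. Extend $\pi'$ normally to $N_p^{**}$. Put $h_p=\phi_p\psi_p(1)=g\pi'(e)$.

The map $\phi_p\psi_p$ is dominated, in the completely positive order, by the unital embedding of $A$. By Arveson's Radon--Nikodym theorem (\cite[Theorem 1.4.2]{Arv}), $h_p$ commutes with $A$ and $\phi_p\psi_p(x)=h_px$. Thus $h_p(x-\pi'\pi(x))=0$. Since $h_p$ also commutes with $\pi'\pi(x)$, we get
\[
h_p^sx=xh_p^s=g^s\pi'(\psi_p^s(x))\qquad(x\in A,\ s>0).
\]

Proposition \ref{increments} holds in $N_p$, by lifting contractions. Apply it to the triples
\[
\big(\psi_p^{1/4}(a),\ \psi_p^{1/2}(b),\ \psi_p^{1/4}(c)\big)\quad\hbox{for }\chi(l)=p,
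\]
and to the zero triple for $\chi(l)\neq p$. Call the resulting elements $Y_l$. For $\chi(l)=p$, put
\[
X_l=h_p^{1/4}\pi'(Y_l)h_p^{1/4}=\phi_p^{1/2}(e^{1/4}Y_le^{1/4})\in A_\infty .
\]
Then
\begin{align*}
aX_lc&=\phi_p^{1/2}\big(\psi_p^{1/4}(a)Y_l\psi_p^{1/4}(c)\big),\\
aX_lbX_lc-h_pabc&=\phi_p\big(\psi_p^{1/4}(a)Y_l\psi_p^{1/2}(b)Y_l\psi_p^{1/4}(c)-\psi_p^{1/4}(a)\psi_p^{1/2}(b)\psi_p^{1/4}(c)\big).
\end{align*}
Sum over $l\in\chi^{-1}(p)$, and then over $p$.
\end{proof}

We remove the weights $h_p$ by adding up solutions for nearly independent choices of $\chi$.

\begin{proposition}\label{nucincrements}
Let $L$ be larger than a suitable absolute constant, and suppose that $d\leq L^{1/500}$, $k\leq L^{1/50}$ and $M\geq L^{c_2}$. Given triples of contractions $(a_{j,l},b_{j,l},c_{j,l})$ in $A$, there are selfadjoint $X_l\in A$ with $\|X_l\|\leq L^{1.1}$ such that for every $j$
\[
\|\E_l\,aX_lc\|\leq L^{-1.4},\qquad\|\E_l\,(aX_lbX_lc-abc)\|\leq L^{-1/200}.
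\]
\end{proposition}
\begin{proof}
Let $n=\lfloor L^{1/50}\rfloor$. Given functions $\chi_1,\dots,\chi_n$ as in Lemma \ref{colors}, put $f_{i,p}(l)=1_{\chi_i(l)=p}-1/d$. If the values $\chi_i(l)$ are independent and uniformly distributed, the expected value of $\sum_p\sum_{i\neq i'}|\E_lf_{i,p}f_{i',p}|^2$ is at most $dn^2/M\leq1$. So we can fix the $\chi_i$ so that each Gram matrix $(\E_lf_{i,p}f_{i',p})_{i,i'}$ has norm at most $2$.

Apply Lemma \ref{colors} successively with $\chi=\chi_1,\dots,\chi_n$, obtaining $h^{(i)}_p$ and $X_l^{(i)}$. At the $i$-th step, use the given triples together with the triples
\[
(L^{-1}aX_l^{(i')}b,\ 1,\ c),\qquad(a,\ 1,\ L^{-1}bX_l^{(i')}c)\qquad(i'<i).
\]
There are at most $2nk\leq L^{1/24}$ of them. Then $\|\E_l\,aX_l^{(i)}bX_l^{(i')}c\|\leq2dL^{-1/2}$ whenever $i\neq i'$.

Put $X_l=(d/n)^{1/2}\sum_iX_l^{(i)}$. The bounds on $\|X_l\|$ and $\|\E_l\,aX_lc\|$ follow at once. Up to an error $O(d^2nL^{-1/2}+d^2L^{-1/8})$, the element $\E_l\,aX_lbX_lc$ equals $\E_l\,g_labc$, where
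\[
g_l=\frac dn\sum_ih^{(i)}_{\chi_i(l)}=\frac1n\sum_{i,p}h_p^{(i)}+\frac dn\sum_p\sum_if_{i,p}(l)h_p^{(i)} .
\]
The first term on the right is within $1/L$ of $1$. By the bound on the Gram matrices, the second has $\|\cdot\|_{\mathrm c}$-norm at most $d^2\sqrt{2/n}$. The total error is $O(L^{-3/500})$, which is at most $L^{-1/200}$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wordthm}]
We imitate a random walk on the circle one step at a time, as in Lindeberg's proof of the central limit theorem. Let $L=(dkD/\epsilon)^{c_3}$, where $c_3$ is a large absolute constant, and let $c_0=c_2c_3$. Put $t=L^{-5/4}$. Start from $V_l^{(0)}=1$, and define
\[
V_l^{(n+1)}=V_l^{(n)}e^{itX_l},
\]
with selfadjoint $X_l$ chosen at each step as described below. Fix $j$. Let $e$ be the sum of the exponents of $w_{j,l}$, and put $s_n=\E_l\,w_{j,l}(V_l^{(n)})$.

Expand $s_{n+1}$ as a power series in $t$. A term of order $p$ is an average over $l$ of the word $w_{j,l}(V_l^{(n)})$ with $p$ copies of $X_l$ inserted. The moduli of the coefficients of these terms add up to at most $(Dt)^p/p!$. The coefficients of the terms of order two add up to $-e^2t^2/2$.

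Choose the $X_l$ by Proposition \ref{nucincrements}, applied for all $j$ to the following triples:
\begin{enumerate}[(1)]
\item $(w,1,w')$, for each first-order term $wX_lw'$;
\item $(w,w',w'')$, for each second-order term $wX_lw'X_lw''$;
\item $(w,1,w^*)$ and $(w'^*,1,w')$, for $w,w'$ as in (1).
\end{enumerate}
There are $O(kD^2)$ triples, which is at most $L^{1/50}$.

The first-order terms contribute at most $DtL^{-1.4}=Dt^2L^{-0.15}$. Each second-order term is within $L^{-1/200}$ of $s_n$. A term of order $p\geq3$ has the form $\E_l\,wX_ly_lX_lw'$, with $\|y_l\|\leq L^{1.1(p-2)}$. By (3), $\|X_lw^*\|_{\mathrm c}^2\leq2$ and $\|X_lw'\|_{\mathrm c}^2\leq2$. Since $DtL^{1.1}\leq1$, these terms contribute at most $2D^3t^3L^{1.1}=2D^3t^2L^{-0.15}$ in total. Hence
\[
\|s_{n+1}-(1-e^2t^2/2)s_n\|\leq4D^3t^2L^{-1/200}.
\]

Stop after $n=\lceil2t^{-2}\log(2/\epsilon)\rceil$ steps. If $c_3$ is large, the accumulated error is at most $\epsilon/2$. When $e=0$, we get $\|s_n-s_0\|\leq\epsilon/2$, and $s_0$ is the average of the integrals in the theorem. When $e\neq0$, those integrals vanish, and $\|s_n\|\leq(1-t^2/2)^n+\epsilon/2\leq\epsilon$.
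\end{proof}

\section{Uniform majorization}\label{uniform}
We first work with contractions in place of unitaries, and repeatedly halve their number.

\begin{lemma}\label{halving}
There is an absolute constant $c_4$ with the following property. Let $0<\epsilon\leq\frac12$ and $M\geq(dk/\epsilon)^{c_4}$. Given contractions $b_1,\dots,b_k$ and $x_1,\dots,x_{2M}$ in $A$, there are contractions $y_1,\dots,y_M\in A$ such that
\[
\Big\|\frac1{2M}\sum_{l=1}^{2M}x_lb_jx_l^*-\frac1M\sum_{l=1}^My_lb_jy_l^*\Big\|\leq\epsilon\quad\hbox{for all }j.
\]
\end{lemma}
\begin{proof}
Let $f_1$ be the Fej\'er mean of order $p$ of the indicator function of a half circle, and let $f_2=1-f_1$. Then $0\leq f_1\leq1$, and $f_1$ is within $O(p^{-1/2})$ of that indicator function in $L^1$. For a unitary $V$ put
\[
y_l(V)=f_1(V)x_lf_1(V)+f_2(V)x_{M+l}f_2(V).
\]
This is a contraction, because $f_1^2+f_2^2\leq1$. For scalar $V$ we have
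\[
\int_0^{2\pi}y_l(e^{i\theta})b_jy_l(e^{i\theta})^*\,\frac{d\theta}{2\pi}=\tfrac12\big(x_lb_jx_l^*+x_{M+l}b_jx_{M+l}^*\big)+O(p^{-1/2}).
\]
Choose $p=O(\epsilon^{-2})$ so that this error is at most $\epsilon/2$. The expression $y_l(V)b_jy_l(V)^*$ is a linear combination of $4(2p+1)^4$ words of length at most $4p$. The scalar coefficients have modulus at most $1$, and neither they nor the exponents depend on $l$. Apply Theorem \ref{wordthm} to all these words with tolerance $\epsilon/(8(2p+1)^4)$, and put $y_l=y_l(V_l)$.
\end{proof}

The next theorem is the analogue of Theorem \ref{mainthm} for the submajorization relation of \cite{NRS}.

\begin{theorem}\label{contractions}
There is an absolute constant $c_5$ with the following property. Let $b\in A^k$ be a tuple of contractions, and let $a$ belong to the closure of
\[
\co\{(xb_1x^*,\dots,xb_kx^*)\mid x\in A,\ \|x\|\leq1\}.
\]
If $0<\epsilon\leq\frac12$ and $N\geq(dk/\epsilon)^{c_5}$, then there are contractions $x_1,\dots,x_N\in A$ such that $\|a_j-\frac1N\sum_ix_ib_jx_i^*\|<\epsilon$ for all $j$.
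\end{theorem}
\begin{proof}
For some $s$, the tuple $a$ is within $\epsilon/2$ of an average of $2^sN$ tuples of the form $(xb_jx^*)_j$, with equal weights. Apply Lemma \ref{halving} with $M=2^{s-1}N,\dots,2N,N$. The total error is at most
\[
\sum_{i\geq0}dk\,(2^iN)^{-1/c_4}=O(dkN^{-1/c_4}),
\]
which is less than $\epsilon/2$ if $c_5$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\epsilon_1$ be a small absolute multiple of $\epsilon^2$, and let $p=\lceil\epsilon_1^{-2}\rceil$. Put $N_1=\lfloor N/p\rfloor$. Adjoin $a_0=b_0=1$ to the tuples and apply Theorem \ref{contractions}; this is possible if $c$ is large. After multiplying the resulting contractions by $1-\epsilon_1$, we have $x_1,\dots,x_{N_1}$ of norm at most $1-\epsilon_1$ such that
\[
\Big\|a_j-\frac1{N_1}\sum_ix_ib_jx_i^*\Big\|\leq3\epsilon_1\qquad(j=0,\dots,k).
\]

We pass to unitaries with the M\"obius transformations used in Harris's proof of the Russo--Dye theorem (\cite{Har}). For $|z|=1$, the element
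\[
u_i(z)=x_i+z(1-x_ix_i^*)^{1/2}(1+zx_i^*)^{-1}(1-x_i^*x_i)^{1/2}
\]
is unitary. Its power series shows that its average over the $p$-th roots of unity is within $\sum_{n\geq1}(1-\epsilon_1)^{np-1}=O(\epsilon_1)$ of $x_i$. Let $\E$ denote the average over $i$ and over these roots. Then
\[
\E\,(u_i(z)-x_i)(u_i(z)-x_i)^*=1-\E\,x_ix_i^*+O(\epsilon_1)=O(\epsilon_1),
\]
by the case $j=0$ above. The Cauchy--Schwarz inequality gives $\|\E\,u_i(z)b_ju_i(z)^*-a_j\|=O(\epsilon_1^{1/2})$.

We have used $pN_1$ unitaries. Adding fewer than $p$ copies of $1$ brings their number to $N$ and changes the average by at most $2p/N$. The total error is less than $\epsilon$.
\end{proof}

We now turn to the applications.

\begin{corollary}\label{products}
Let $A_1,A_2,\dots$ be unital C*-algebras with uniformly bounded nuclear dimension. Let $a=(a^{(n)})_n$ and $b=(b^{(n)})_n$ be $k$-tuples in $\prod_nA_n$. Then $a\maj b$ if and only if $a^{(n)}\maj b^{(n)}$ for all $n$.
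\end{corollary}
\begin{proof}
One direction is clear. For the other, Theorem \ref{mainthm} gives the same number $N$ of unitaries in every coordinate, and these form $N$ unitaries of the product.
\end{proof}

\begin{corollary}\label{ultra}
Let $\mathcal M=\prod_\omega M_n(\C)$ be a tracial ultraproduct of matrix algebras, and let $b\in\mathcal M^k$. Then the convex hull of the joint unitary orbit of $b$ has the same closure in the norm topology as in the weak* topology.
\end{corollary}
\begin{proof}
Let $a$ belong to the weak* closure. By convexity, it belongs to the closure in the tracial $2$-norm. Choose bounded lifts $(a^{(n)})_n$ and $(b^{(n)})_n$. Let $\tilde a^{(n)}$ be a point of the convex hull of the orbit of $b^{(n)}$ that is nearest to $a^{(n)}$ in the $2$-norm. Since unitaries of $\mathcal M$ lift to unitaries, $(\tilde a^{(n)})_n$ is also a lift of $a$. By Corollary \ref{products}, $(\tilde a^{(n)})_n\maj(b^{(n)})_n$ in $\prod_nM_n(\C)$. Passing to the quotient gives $a\maj b$.
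\end{proof}

The last application concerns the channels that implement the noncommutative majorization order of \cite{KS}. These need not be mixed unitary.

\begin{corollary}\label{channels}
There is an absolute constant $c_6$ with the following property. Let $\Phi$ be a unital, trace preserving, completely positive map on $M_n(\C)$. Let $b_1,\dots,b_k\in M_n(\C)$ be contractions and let $0<\epsilon\leq\frac12$. Then there is a unital completely positive map $\Psi(b)=\sum_{i=1}^Ny_iby_i^*$, with $N\leq(k/\epsilon)^{c_6}$, such that $\|\Phi(b_j)-\Psi(b_j)\|<\epsilon$ for all $j$.
\end{corollary}
\begin{proof}
Write $\Phi(b)=\sum_ix_ibx_i^*$, where $\sum_ix_ix_i^*=\sum_ix_i^*x_i=1$. Let $X=\sum_i\pm x_i$, with independent random signs. Then $\E\,XbX^*=\Phi(b)$. In the expansion of $\E(XX^*)^2$, each of the three pairings has norm at most $1$, so $\E(XX^*)^2\leq3$.

Let $L$ be a large absolute multiple of $1/\epsilon$, and put $X'=1_{[0,L^2]}(XX^*)X$. Then $\|X'\|\leq L$ and $\E(X-X')(X-X')^*\leq3/L^2$. Hence $\|\E\,X'bX'^*-\Phi(b)\|=O(1/L)$ for every contraction $b$.

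Apply Theorem \ref{contractions} to the average $L^{-2}\,\E\,X'(\cdot)X'^*$ and the tuple $(1,b_1,\dots,b_k)$, with tolerance $L^{-3}$. After rescaling, we get $z_1,\dots,z_N$ such that $\sum_iz_ib_jz_i^*=\Phi(b_j)+O(1/L)$ and $S=\sum_iz_iz_i^*=1+O(1/L)$. Put $y_i=S^{-1/2}z_i$.
\end{proof}

The assumption that $\Phi$ preserves the trace cannot be dropped. If $\Phi(b)=b_{11}\cdot1$ and $b_1$ is the matrix unit $e_{11}$, then $\Psi(b_1)$ must be invertible, which forces $N\geq n$.

\begin{thebibliography}{CETWW21}

\bibitem[AW02]{AW} R. Ahlswede and A. Winter, \emph{Strong converse for identification via quantum channels}, IEEE Trans. Inform. Theory \textbf{48} (2002), 569--579.

\bibitem[ALO15]{ALO} Z. Allen-Zhu, Z. Liao, and L. Orecchia, \emph{Spectral sparsification and regret minimization beyond matrix multiplicative updates}, Proceedings of STOC 2015.

\bibitem[ART17]{ART} R. Archbold, L. Robert, and A. Tikuisis, \emph{The Dixmier property and tracial states for C*-algebras}, J. Funct. Anal. \textbf{273} (2017), 2655--2718.

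\bibitem[Arv69]{Arv} W. Arveson, \emph{Subalgebras of C*-algebras}, Acta Math. \textbf{123} (1969), 141--224.

\bibitem[BF81]{BF} J. Beck and T. Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. \textbf{3} (1981), 1--8.

\bibitem[CETWW21]{CETWW} J. Castillejos, S. Evington, A. Tikuisis, S. White, and W. Winter, \emph{Nuclear dimension of simple C*-algebras}, Invent. Math. \textbf{224} (2021), 245--290.

\bibitem[EHS+26]{EHSSTW} S. Evington, S. Hua, C. Schafhauser, A. Seth, A. Tikuisis, and S. White, \emph{Regular simple nuclear C*-algebras}, arXiv:2610.09390.

\bibitem[EJ26]{EJ} E. Ezeunala and H. Jiang, \emph{Kadison--Singer in deterministic polynomial time}, arXiv:2609.17266.

\bibitem[Har72]{Har} L. A. Harris, \emph{Banach algebras with involution and M\"obius transformations}, J. Funct. Anal. \textbf{11} (1972), 1--16.

\bibitem[HL18]{HL} S. Hu and H. Lin, \emph{Convex hulls of unitary orbits of normal elements in C*-algebras with tracial rank zero}, arXiv:1805.03396.

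\bibitem[JRS+18]{JRSWW} M. Junge, R. Renner, D. Sutter, M. M. Wilde, and A. Winter, \emph{Universal recovery maps and approximate sufficiency of quantum relative entropy}, Ann. Henri Poincar\'e \textbf{19} (2018), 2955--2978.

\bibitem[Kat26]{Kat} T. Kathuria, \emph{A walk from free probability to matrix discrepancy I, II}, arXiv:2609.18914 and arXiv:2609.18913.

\bibitem[KS26]{KS} M. Kennedy and P. Skoufranis, \emph{Noncommutative majorization}, arXiv:2609.02799.

\bibitem[LW17]{LW} C. Lancien and A. Winter, \emph{Approximating quantum channels by completely positive maps with small Kraus rank}, arXiv:1711.00697.

\bibitem[LR99]{LR} A. Lesniewski and M. B. Ruskai, \emph{Monotone Riemannian metrics and relative entropy on noncommutative probability spaces}, J. Math. Phys. \textbf{40} (1999), 5702--5724.

\bibitem[NRS18]{NRS} P. W. Ng, L. Robert, and P. Skoufranis, \emph{Majorization in C*-algebras}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5725--5759.

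\bibitem[NS16]{NS} P. W. Ng and P. Skoufranis, \emph{Closed convex hulls of unitary orbits in certain simple real rank zero C*-algebras}, arXiv:1603.07059.

\bibitem[Ope26]{OAI} OpenAI, \emph{Cuntz comparison and Jiang--Su absorption}, preprint (2026), github.com/openai/math.

\bibitem[PV23]{PV} L. Pesenti and A. Vladu, \emph{Discrepancy minimization via regularization}, Proceedings of SODA 2023.

\bibitem[Pet96]{Pet} D. Petz, \emph{Monotone metrics on matrix spaces}, Linear Algebra Appl. \textbf{244} (1996), 81--96.

\bibitem[Thi26]{Thi} H. Thiel, \emph{Ranks of operators and pureness of C*-algebras}, arXiv:2610.06761.

\bibitem[WZ09]{WZ09} W. Winter and J. Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. \textbf{2} (2009), 311--324.

\bibitem[WZ10]{WZ10} W. Winter and J. Zacharias, \emph{The nuclear dimension of C*-algebras}, Adv. Math. \textbf{224} (2010), 461--498.

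\end{thebibliography}

\end{document}
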